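\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\cbar}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Renormalization along multicurves]{Renormalization of arbitrary rational maps\\ along multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Yang and Yang showed that a coiling curve forces a post-critically finite rational map to be renormalizable. We prove this for every rational map, with no assumption on the critical orbits. We then give a necessary and sufficient condition for a periodic piece of an arbitrary rational map to carry a rational-like restriction. When only finitely many post-critical points lie outside the piece, the condition is the absence of a Levy arc.

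We also obtain a separation theorem for small Julia sets, and show that coiled Fatou domains of arbitrary rational maps are quasidisks.
\end{abstract}
\maketitle

\section{Introduction}
Since Thurston's characterization theorem \cite{DH93}, multicurves have been a basic tool for post-critically finite (PCF) rational maps. Pilgrim \cite{Pi03} used them to cut a map into smaller ones. Such a decomposition is defined only up to isotopy, and the small maps need not be restrictions of the original map. Cui, Peng and Tan \cite{CPT} proved that they are true renormalizations when the multicurve is a stable Cantor multicurve. Cui, Yang and Yang \cite{CYY} proved that one coiling curve already yields a renormalization.

Both proofs rest on the uniform expansion of PCF maps, and both give only sufficient conditions. In this paper we remove the assumption on the critical orbits, and we determine exactly which periodic pieces carry rational-like maps. We first fix the terminology.

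Let $f$ be any rational map of degree at least two, and let $P_f$ be the closure of the forward orbits of its critical values. A {\bf marked set} is a closed set $P\supset P_f$ with $f(P)\subset P$. It may be uncountable and may separate the sphere. We fix one, for instance $P=P_f$, and put $X=\cbar\sm P$. An {\bf isotopy} is an isotopy of $\cbar$ that starts at the identity and has compact support in $X$.

A Jordan curve in $X$ is {\bf essential} if there are at least two marked points on each side of it. A {\bf multicurve} $\G$ is a finite non-empty family of disjoint essential curves, no two of them isotopic. It is {\bf stable} if every essential component of $f^{-1}(\G)$ is isotopic to a member of $\G$. It is {\bf completely stable} if, in addition, every member of $\G$ occurs in this way.

Following \cite{CPT}, for $\g\in\G$ let $\kappa_n(\g,\G)$ count the components $\delta$ of $f^{-n}(\G)$ that are isotopic to $\g$ and whose images $f^j(\delta)$, $0\le j\le n$, are all isotopic to members of $\G$. The last requirement is automatic when $\G$ is stable.

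\begin{defi}
A curve $\g\in\G$ is {\bf coiling} in $\G$ if $\kappa_n(\g,\G)$ is unbounded.
\end{defi}

For a completely stable multicurve of a PCF map this is the notion of \cite{CYY}.

The {\bf holes} of a domain are the components of its complement. As in \cite{CPT,CYY}, a {\bf rational-like map} is a proper holomorphic map $V'\to V$ of degree at least two, between finitely connected domains $V'\Subset V$, such that all critical orbits remain in $V'$ and each hole of $V'$ contains at most one hole of $V$. A rational-like restriction of $f^p$ whose degree is less than $\deg f^p$ is a {\bf renormalization} of $f$.

\begin{thm}\label{thm:coil}
Every rational map with a coiling curve is renormalizable. If the multicurve is stable, the renormalization can be chosen so that all essential boundary curves of its domains are isotopic to coiling curves.
\end{thm}

The case of a PCF map and a completely stable multicurve is \cite[Theorem 1.4]{CYY}. Here $f$ may have recurrent critical points, Cremer points or rotation domains.

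To locate the renormalizations, call a domain a {\bf piece} if its boundary is a multicurve. For a domain $W$ bounded by finitely many disjoint Jordan curves in $X$, let $\wh W$ be obtained by filling the holes that contain at most one marked point. We say that $W$ is {\bf parallel} to a piece $U$ if an isotopy carries $U$ to $\wh W$.

A piece $U$ is {\bf periodic} with period $p$ if $f^{-p}(U)$ has a component parallel to $U$. Then each $f^{-np}(U)$ has exactly one such component $U^{np}$ (see \S\ref{sec:pieces}). We say that $f^p$ is {\bf rational-like on $U$} if it has a rational-like restriction $V'\to V$ with $V'$ and $V$ parallel to $U$. The next result extends the existence statement of \cite[Theorem 1.3]{CYY}.

\begin{thm}\label{thm:piece}
Let $f$ be any rational map, $\G$ a multicurve, and $U$ a component of $\,\cbar\sm\G$ that is periodic with period $p$. If all curves of $\pa U$ are coiling in $\G$, then $f^p$ is rational-like on $U$, and this restriction is a renormalization.
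\end{thm}

Coiling is not necessary, even for PCF maps (see \S\ref{sec:examples}). The exact combinatorial obstruction is the following one.

\begin{defi}
Let $U$ be a piece of period $p$, and let $\g$ bound a hole $H$ of $U$. Let $e$ be a path in $X$ that has its ends on $\g$, lies otherwise in the interior of $H$, and is not homotopic in $X$ into $\g$ relative to its ends. We call $e$ a {\bf Levy arc} of $U$ if, for some $n\ge1$,
\begin{itemize}
\item[(a)] $e$ has a lift under $f^{np}$ with both ends on the curve $\g'\subset\pa U^{np}$ isotopic to $\g$;
\item[(b)] an isotopy from $\g'$ to $\g$ carries this lift to a path that is homotopic to $e$ through paths in $X$ with ends on $\g$.
\end{itemize}
The path $e$ need not be simple.
\end{defi}

A {\bf rotation domain} is a periodic Siegel disk or Herman ring.

\begin{thm}\label{thm:iff}
Let $f$ be any rational map and $U$ a piece of period $p$. Then $f^p$ is rational-like on $U$ if and only if
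\begin{itemize}
\item[(1)] no curve of $\pa U$ lies in a rotation domain;
\item[(2)] the domains $U^{np}$ accumulate at no non-isolated point of $P\sm U$;
\item[(3)] $U$ has no Levy arc.
\end{itemize}
\end{thm}

None of the three conditions can be omitted. For PCF maps only the last one remains, so the criterion is purely combinatorial.

\begin{cor}\label{cor:finite}
Let $U$ be a piece of period $p$ with $P\sm U$ finite. Then $f^p$ is rational-like on $U$ if and only if $U$ has no Levy arc. If $P$ is finite, such a restriction is always a renormalization.
\end{cor}

Periodic arcs are known to control how boundaries of Fatou components of PCF maps touch; see Pilgrim \cite{Pi96} and Cui, Gao and Zeng \cite{CGZ}. We borrow the name Levy arc from Bartholdi and Dudko \cite{BD}, whose arcs join marked points. Other criteria for rational-like or polynomial-like restrictions start from an invariant compact set. See \cite{CYY} and \cite[Theorem 1.5]{CGZ} for PCF maps, and Levin \cite{Le} for proper maps between disks. In Theorem \ref{thm:iff} no such set is given.

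Now let $\G$ be completely stable. As in the PCF case, each component $U$ of $\cbar\sm\G$ is parallel to a unique component $U^n$ of $\cbar\sm f^{-n}(\G)$. The set
$$K_U=\bigcap_{m\ge0}\ \ol{\bigcup_{n\ge m}U^n}$$
plays the role of the small filled Julia set.

\begin{thm}\label{thm:sep}
Let $f$ be any rational map and $\G$ a completely stable multicurve. Let $U_1,U_2$ be components of $\,\cbar\sm\G$ separated by a coiling curve $\g$. Then $K_{U_1}\cap K_{U_2}=\emptyset$ in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa_n(\g,\G)/n$ is unbounded;
\item[(b)] each $U_i$ is periodic, with period $p_i$, and $f^{p_i}$ is rational-like on $U_i$.
\end{itemize}
\end{thm}

Case (a) includes Cantor multicurves, for which $\kappa_n$ grows exponentially. Theorem \ref{thm:sep} is only a partial extension of \cite[Theorem 1.2]{CYY}. For general $f$ we do not know whether the conclusion holds when $\kappa_n=O(n)$ and (b) fails.

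Section 2 reduces renormalization to finding a curve that is disjoint from a suitable preimage of itself. Section 3 produces such a curve from coiling. It uses an idea from \cite{CPT,CYY}: a lift of a short path cannot cross many lifted curves. The new observation is that the lifted isotopies need not converge. Their total displacement after $m$ steps is $o(m)$, while coiling supplies $m$ curves to cross. Section 4 proves Theorem \ref{thm:iff}, and Section 5 contains an application and examples.

\section{Trapping curves}
\subsection{Branches}
An isotopy $\theta_t$ lifts under $f^n$ to an isotopy supported in $f^{-n}(X)\subset X$. The paths $t\mapsto\theta_t(z)$ are its {\bf tracks}. We use the standard facts on curves in surfaces \cite{Ep}. In particular, disjoint essential curves are isotopic exactly when they bound an annulus in $X$.

If a Jordan domain with boundary in $X$ contains at most one marked point, then each component of its preimage is again such a domain. So inessential curves have only inessential preimages.

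Let $\alpha'$ be an essential component of $f^{-n}(\alpha)$. Distinct components of $f^{-n}(\alpha)$ are not isotopic in $f^{-n}(X)$. Indeed, the annulus between them contains a component of the preimage of one side of $\alpha$, and hence a point of $f^{-n}(P)$. Thus for every $x$ isotopic to $\alpha$, exactly one component $Bx$ of $f^{-n}(x)$ is isotopic to $\alpha'$ in $f^{-n}(X)$.

We call $B$ a {\bf branch} of $f^n$ from $\alpha$ to $\alpha'$; the source and target matter only up to isotopy. Two branches of $f^n$ that agree on one curve are equal. Branches can be composed, and a branch of $f^n$ is uniquely a composition of $n$ branches of $f$.

For an oriented curve $x$, let $L(x)$ and $R(x)$ be the open disks on its left and right. For essential curves write
$$x<y\quad\text{if}\quad \ol{L(x)}\subset L(y)\ \text{ and }\ P\cap L(x)=P\cap L(y).$$
A branch lifts orientations. With the lifted orientations it preserves $<$, because it lifts the annulus between $x$ and $y$. A {\bf return branch} at $\g$ is a branch $C$ such that $C\g$ and $\g$ are isotopic as oriented curves. The square of any branch from $\g$ to $\g$ is a return branch.

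The boundary of a rotation domain lies in $P_f$ \cite[Theorem 11.17 and Lemma 15.7]{Mi}. Inside a rotation domain, $P$ is a union of invariant circles, possibly with the center of a Siegel disk. So a component of $X$ that contains an essential curve either avoids all rotation domains or is an annulus made of invariant circles.

The following is the Shrinking Lemma \cite[Appendix 2]{LM} for univalent pullbacks, combined with Koebe's distortion theorem.

\begin{lem}[{\bf Shrinking}]\label{lem:shrink}
If $Q\subset X$ is compact and avoids the rotation domains, then the spherical derivative of $f^n$ tends to infinity uniformly on $f^{-n}(Q)$.
\end{lem}

Hence, if an isotopy is supported outside the rotation domains, the tracks of its lifts have spherical diameters tending uniformly to zero. For isotopic oriented curves $x,y$ outside the rotation domains and a return branch $C$ at $x$, this gives
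\begin{equation}\label{eq:close}
\ol{L(C^nx)}\ \text{ lies in the spherical $o(1)$-neighborhood of }\ \ol{L(C^ny)}.
\end{equation}

\begin{defi}
A return branch $C$ at an oriented curve $\g$ is {\bf trapping} if $C^m\beta<\beta$ for some $m\ge1$ and some oriented curve $\beta$ isotopic to $\g$.
\end{defi}

\begin{lem}\label{lem:trap}
Let $C$ be a return branch of an iterate $g$ of $f$, and suppose $C^m\beta<\beta$. Then
\begin{itemize}
\item[(1)] $\beta$ does not lie in a rotation domain;
\item[(2)] $g:C\beta\to\beta$ has degree at least two;
\item[(3)] for every $x$ isotopic to $\beta$, we have $C^nx<\beta$ for all large $n$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise $g$ preserves that rotation domain. Then $\beta$ and $C^m\beta$ meet the same invariant circles, which is impossible for two disjoint nested curves.

(2) Otherwise the annuli between $C^{km}\beta$ and $C^{(k+1)m}\beta$, $k\ge0$, all have the same modulus. They are disjoint, and they separate $R(\beta)$ from the continuum $\bigcap_k\ol{L(C^{km}\beta)}$, which contains two marked points. This contradicts the Gr\"otzsch inequality.

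(3) For $k\ge1$ we have $\ol{L(C^{km}\beta)}\subset\ol{L(C^m\beta)}\subset L(\beta)$. Apply \eqref{eq:close} to $C^jx$ and $\beta$, for $0\le j<m$.
\end{proof}

\subsection{Periodic pieces}\label{sec:pieces}
\begin{lem}\label{lem:side}
Let $W$ be parallel to a piece $U$, and let $\g$ be an essential curve with $U\subset L(\g)$. If $c$ is isotopic to $\g$ as an oriented curve and is disjoint from $W$, then $W\subset L(c)$.
\end{lem}

\begin{proof}
Otherwise $L(c)$ lies in a hole of $W$, so $P\cap L(\g)$ lies in one hole of $U$. The set $P\cap R(\g)$ also lies in one hole of $U$. As the curves of $\pa U$ are essential, $U$ is then an annulus in $X$. Its two boundary curves are isotopic, a contradiction.
\end{proof}

It follows that two disjoint domains cannot both be parallel to $U$. By the lemma, one would lie in a hole of the other containing at most one marked point, and so would have no essential boundary curve.

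Let $U$ have period $p$, put $g=f^p$, and let $W$ be parallel to $U$. Lift an isotopy from $U$ to $\wh W$, apply it to $U^p$, and remove the preimages of the filled holes. The result is the unique component of $g^{-1}(W)$ parallel to $U$. We call it the {\bf pullback} of $W$. The degree of $g$ on it is independent of $W$. The domains $U^{np}$ are the successive pullbacks of $U$.

Let $\g_1,\dots,\g_k$ be the curves of $\pa U$, oriented with $U$ on the left. The curve of $\pa U^p$ isotopic to $\g_i$ has the form $C_i\g_{\tau(i)}$, where $C_i$ is a branch of $g$. A {\bf tuple} is a list $x=(x_1,\dots,x_k)$ of oriented curves, not necessarily disjoint, with $x_i$ isotopic to $\g_i$. We order tuples coordinatewise and put
\begin{equation}\label{eq:Psi}
(\Psi x)_i=C_ix_{\tau(i)}.
\end{equation}
The map $\Psi$ preserves $<$. It sends the essential boundary curves of $W$ to those of its pullback. If $i$ has period $q$ under $\tau$, then $C_iC_{\tau(i)}\cdots C_{\tau^{q-1}(i)}$ is a return branch at $\g_i$. These are the {\bf return branches of $U$}.

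\subsection{Rational-like maps}
\begin{lem}\label{lem:like}
Let $g$ be an iterate of $f$, and let $V_0$ be a piece lying on the left of its boundary curves $y=(y_1,\dots,y_k)$. Let $\Psi$ be given by branches of $g$ as in \eqref{eq:Psi}, with $\Psi y<y$. Suppose that for each $n$ the curves $\Psi^ny$ lie on the boundary of a single component $V_n$ of $g^{-n}(V_0)$.

Then there is a rational-like map $g:V'\to V$ with $V'\subset V_1$. For some $n$, the domains $V$ and $V'$ are obtained from $V_n$ and $V_{n+1}$ by filling holes contained in $V_0$.
\end{lem}

\begin{proof}
We have $g(V_{n+1})=V_n$ and $\ol{V_1}\subset\bigcap_i\ol{L((\Psi y)_i)}\subset V_0$. The annuli between $\Psi y$ and $y$ lie in $V_0$. Lifting them shows that the curves $\Psi^{n+1}y$ lie in $V_n$. So the connected set $\ol{V_{n+1}}\subset g^{-n}(V_0)$ meets $V_n$, and $V_{n+1}\Subset V_n$. Put $K=\bigcap_nV_n$; then $g(K)\subset K$.

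The degrees of $g:V_{n+1}\to V_n$ do not increase. Choose $l$ so that they equal a constant $d$ for $n\ge l$, and so that all critical points of $g$ in $V_l$ lie in $K$. The map $\tau$ has a periodic index, whose return branch is trapping. So $d\ge2$ by Lemma \ref{lem:trap}(2). Counting preimages gives $V_{n+1}=g^{-1}(V_n)\cap V_{l+1}$ for $n\ge l$.

For $n>l$, let $W_n$ be the union of $V_n$ and its holes contained in $V_l$. Then $W_{n+1}\Subset W_n\subset V_l$, and every hole of $W_{n+1}$ contains a hole of $W_n$. So the number of holes eventually stabilizes. Fix $n$ such that every hole of $W_{n+1}$ contains exactly one hole of $W_n$, and put
$$V=W_n,\qquad V'=g^{-1}(V)\cap V_{l+1}.$$

A filled hole of $V_n$ contains no critical value of $g|_{V_{l+1}}$. Its preimages in $V_{l+1}$ are therefore closed disks, and they are holes of $V_{n+1}$. Thus $V'$ is $V_{n+1}$ with some holes filled, and $V'\subset W_{n+1}\Subset V$.

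Each hole of $V'$ is a hole of $V_{n+1}$, so it contains at most one hole of $V$. The critical points in $V'$ lie in $K$, so their orbits remain in $V'$. Hence $g:V'\to V$ is rational-like of degree $d$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $U$ be a piece of period $p$. Then $f^p$ is rational-like on $U$ if and only if all return branches of $U$ are trapping. In this case some piece $V_0$ isotopic to $U$ contains all sufficiently high pullbacks of each domain parallel to $U$.
\end{prop}

\begin{proof}
Suppose $f^p:V'\to V$ is rational-like on $U$. Then $V'$ is the pullback of $V$, and the tuple $x$ of essential curves of $\pa V$ satisfies $\Psi x<x$. So the return branches are trapping.

Conversely, suppose they are trapping. Call a tuple $x$ {\bf outer} if every tuple $z$ satisfies $\Psi^nz<x$ for all large $n$. By Lemma \ref{lem:trap}(3), some tuple has this property in all $\tau$-periodic coordinates. Its image under $\Psi^k$ is outer, since $\tau^k(i)$ is always periodic. The image of an outer tuple under $\Psi$ is outer, and so is any larger tuple.

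Let $x$ be outer, and choose $m$ with $\Psi^mx<x$. We pass from $m$ to $1$ by the usual device of combining finitely many pullbacks (compare \cite{Le}). Choose tuples
$$\Psi^mx<x^0<x^1<\dots<x^m=x$$
and an outer tuple $z$ with $z<\Psi^jx^j$ for $0\le j<m$. Consider the component of
$$\bigcap_{0\le j<m}L\big((\Psi^jx^j)_i\big)$$
that contains $L(z_i)$. By Ker\'ekj\'art\'o's theorem \cite{Ke}, a component of a finite intersection of plane Jordan domains is a Jordan domain. So this component is $L(y_i)$ for a tuple $y>z$, and $y$ is outer.

For $0\le j<m$ we have $y<\Psi^jx^{j+1}$, and therefore $\Psi y<\Psi^{j+1}x^{j+1}$. Since $\Psi^mx^m<x^0$, the disk $\ol{L((\Psi y)_i)}$ lies in the above intersection. It contains the marked points of $L(z_i)$. Hence $\Psi y<y$.

As $y$ is outer, the disks $\ol{R(y_i)}$ lie in distinct holes of $U^{np}$ for large $n$. So $V_0=\bigcap_iL(y_i)$ is obtained from $\wh{U^{np}}$ by adding collars in $X$, and is a piece isotopic to $U$. Apply Lemma \ref{lem:like} to $V_0$ and its pullbacks. A hole of a pullback with at least two marked points contains a hole of $V_0$, so it is not filled. Thus $V$ and $V'$ are parallel to $U$. The last assertion holds because $y$ is outer.
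\end{proof}

\section{Coiling curves give renormalizations}
\subsection{Three branches}
For a multicurve $\G$ there is $w>0$ such that, for all $n$,
\begin{equation}\label{eq:w}
\text{if a path $s$ meets two components of $f^{-n}(\G)$, then } \operatorname{diam}f^n(s)\ge w
\end{equation}
in the spherical metric. To see this, take disjoint annular neighborhoods in $X$ of the curves of $\G$. Each component of their preimage contains just one component of $f^{-n}(\G)$.

In this section, curves isotopic to an oriented curve $\g$ are oriented like $\g$.

\begin{prop}\label{prop:ABC}
Let $h$ be an iterate of $f$. Let $A$ be a branch of $h$ from $\alpha$ to $\alpha$, let $B$ be a branch of $h$ from $\alpha$ to $\g$, and let $C$ be a return branch of $h$ at $\g$. Suppose $CB\alpha<BA\alpha$. Then $C$ is trapping. Moreover,
\begin{equation}\label{eq:onto}
h^m\big(R(C^mx)\big)=\cbar\quad\text{for all $m\ge2$ and all $x$ isotopic to $\g$.}
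\end{equation}
\end{prop}

\begin{proof}
Lifting isotopies shows that $CB\alpha'<BA\alpha'$ for every $\alpha'$ isotopic to $\alpha$. So we may take $\alpha$ smooth.

We claim that $\alpha$ can be moved to $A^m\alpha$ by an isotopy whose tracks have spherical length at most $S_m=o(m)$. If $\alpha$ lies in a rotation domain, choose it to be an invariant circle. Then $A\alpha=\alpha$ and $S_m=0$.

Otherwise take a smooth isotopy from $\alpha$ to $A\alpha$, supported in the component of $X$ containing $\alpha$. Its lift under $h^j$ carries $A^j\alpha$ to $A^{j+1}\alpha$. By Lemma \ref{lem:shrink}, the tracks of this lift have length at most $\ep_j$, where $\ep_j\to0$. The claim follows with $S_m=\ep_0+\dots+\ep_{m-1}$.

Let $w$ be given by \eqref{eq:w} for $\{\alpha\}$, and fix $m$ with $S_m<mw$. The curves
$$a_j=C^jBA^{m-j}\alpha,\qquad 0\le j\le m,$$
are components of $h^{-m-1}(\alpha)$. Applying $C^j$ to $CB\alpha'<BA\alpha'$, with $\alpha'=A^{m-j-1}\alpha$, gives
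$$a_m<a_{m-1}<\dots<a_0.$$
Lift the isotopy from $\alpha$ to $A^m\alpha$ under $h^{m+1}$. The lift carries $a_m=C^mB\alpha$ to $C^mBA^m\alpha=C^ma_0$.

A track running from $a_m$ to $a_0$ would meet $a_m,\dots,a_0$ in turn. By \eqref{eq:w}, its image under $h^{m+1}$ would have length at least $mw>S_m$. So the tracks starting on $a_m$ stay in $L(a_0)$. Hence $C^ma_0<a_0$, and $C$ is trapping.

For the last assertion, note that $C^2B\alpha<CBA\alpha<BA^2\alpha$. The last two curves are components of $h^{-2}(A\alpha)$. So the two components of $\cbar\sm h^{-2}(A\alpha)$ adjacent to $BA^2\alpha$ lie in $R(C^2B\alpha)$. The map $h^2$ sends them onto the two sides of $A\alpha$. This proves \eqref{eq:onto} for $m=2$ and $x=B\alpha$. Lifting isotopies gives it for all $x$, and replacing $x$ by $C^{m-2}x$ gives it for all $m\ge2$.
\end{proof}

\subsection{The graph of a multicurve}
As in \cite{BD}, form the finite directed graph whose vertices are the curves of $\G$ and whose edges are the branches of $f$ between them. Then $\kappa_n(\g,\G)$ is the number of paths of length $n$ ending at $\g$. A curve is {\bf periodic} if it lies on a closed path. A {\bf history} of $\g$ is a backward infinite, eventually periodic path ending at $\g$.

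\begin{lem}\label{lem:graph}
Let $\g$ be coiling in $\G$.
\begin{itemize}
\item[(1)] The curve $\g$ has at least two histories.
\item[(2)] Some periodic curve of $\G$ is coiling.
\item[(3)] If $\kappa_n(\g,\G)/n$ is unbounded, then three distinct paths of the same length lead from one periodic coiling curve to $\g$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k=\#\G$. A path of length at least $k$ repeats a vertex within its first $k$ edges. After at most $k$ initial edges are deleted, it is therefore the end of a history. So a curve with at most one history has bounded $\kappa_n$. This gives (1).

Such a path also visits a periodic curve within its last $k$ edges. Hence the number of paths of length $n$ that avoid all periodic coiling curves is bounded in $n$. This gives (2).

Cut each remaining path to $\g$ at its first periodic coiling curve. There are $n+1$ possible cutting times, and boundedly many initial parts for each. If (3) failed, there would also be boundedly many final parts, so $\kappa_n(\g,\G)=O(n)$.
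\end{proof}

\begin{lem}\label{lem:branches}
Let $\g$ be coiling in $\G$, and let $C_0$ be any return branch at $\g$. Then there are a curve $\alpha\in\G$, an iterate $h$ of $f$, and branches $A,B,C$ of $h$ such that $A$ goes from $\alpha$ to $\alpha$, $B$ goes from $\alpha$ to $\g$, $C$ is a power of $C_0$, and $B\ne C$. The curves $CB\alpha$ and $BA\alpha$ are disjoint.
\end{lem}

\begin{proof}
Factor $C_0$ into branches of $f$. By Lemma \ref{lem:graph}(1), some history of $\g$ differs from the infinite repetition of $C_0$. Let $N$ be a large common multiple of the eventual period of this history and the length of $C_0$. Put $h=f^N$. Let $B$ consist of the last $N$ edges of the history, and $A$ of the preceding $N$ edges. Let $C$ be the power of $C_0$ of length $N$. Then $B\ne C$.

Both $CB\alpha$ and $BA\alpha$ are components of $h^{-2}(\alpha)$. If they were equal, applying $h$ would give $B\alpha=A\alpha$, and $B$ and $C$ would agree on this curve.
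\end{proof}

\subsection{Proof of Theorem \ref{thm:coil}}\label{sec:proofcoil}
By Lemma \ref{lem:graph}(2) there is a periodic coiling curve $\g$. Apply Lemma \ref{lem:branches} to the square of a closed path at $\g$, and orient $\g$ so that $CB\alpha<BA\alpha$. By Proposition \ref{prop:ABC}, we have $C^m\beta<\beta$ for some $\beta$ isotopic to $\g$ and some $m$. We may take $m\ge2$.

Lemma \ref{lem:like}, with $g=h^m$, $V_0=L(\beta)$ and $\Psi=C^m$, gives a rational-like map $g:V'\to V$ with $V'\subset L(C^m\beta)$. By \eqref{eq:onto}, each point of $V$ has a preimage outside $V'$. So this map is a renormalization.

The boundary curves of $V$ and $V'$ are iterated preimages of $\beta$. If $\G$ is stable, each essential one is isotopic to the end of a path starting at $\g$, and hence to a coiling curve. \qed

\subsection{Proof of Theorem \ref{thm:piece}}
Let $C_0$ be a return branch of $U$ at $\g\subset\pa U$, with $U\subset L(\g)$. Take $h=f^N$ and $A,B,C$ from Lemma \ref{lem:branches}. The orientation of $\g$ is now prescribed, so we must check that $CB\alpha<BA\alpha$.

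The domain $U^{jN}$ is disjoint from $h^{-j}(\G)$ and has $C^j\g$ on its boundary. By Lemma \ref{lem:side}, $C^j\g$ is the smallest component of $h^{-j}(\G)$ isotopic to $\g$. Hence $C\g<B\alpha$, and $BA\alpha$ is equal to or larger than $C^2\g$.

Suppose $BA\alpha<CB\alpha$. Let $Y\subset X$ be the closed annulus between $C\g$ and $B\alpha$. The closed annulus $Y'$ between $C^2\g$ and $CB\alpha$ is a component of $h^{-1}(Y)$, and it contains $BA\alpha$. So $A\alpha\subset Y$ is isotopic to $\g$, and its only preimage in $Y'$ is $CA\alpha$. Thus $BA\alpha=CA\alpha$, contrary to $B\ne C$.

By Proposition \ref{prop:ABC}, $C$ is trapping, and so is $C_0$. By Proposition \ref{prop:reduce}, $f^p$ is rational-like on $U$. If its degree were $\deg f^p$, we would have $h^{-2}(U)=U^{2N}\subset L(C^2\g)$, contradicting \eqref{eq:onto}. \qed

\subsection{Proof of Theorem \ref{thm:sep}}
Orient $\g$ so that $U_1\subset L(\g)$ and $U_2\subset R(\g)$. By Lemma \ref{lem:side}, each component of $f^{-n}(\G)$ isotopic to $\g$ has $U_1^n$ on its left and $U_2^n$ on its right.

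(a) Let $\g'$ be the periodic coiling curve given by Lemma \ref{lem:graph}(3). By \S\ref{sec:proofcoil}, there are an oriented curve $\beta$ isotopic to $\g'$ and a return branch $C$ with $C\beta<\beta$. For some $l$, at least three components of $f^{-l}(\beta)$ are isotopic to $\g$.

Two consecutive such curves lie on the boundary of a common component of $\cbar\sm f^{-l}(\beta)$, since any curve separating them is isotopic to $\g$. These components map alternately to $L(\beta)$ and $R(\beta)$. So there are consecutive curves $B\beta<B'\beta$ whose common component maps to $R(\beta)$. For $x<\beta$ we then have
$$Bx<B\beta<B'\beta<B'x.$$

Since $\G$ is completely stable, every $f^{-j}(\G)$ contains a curve isotopic to $\beta$. By Lemma \ref{lem:trap}(3), it contains a curve $x<\beta$ for all large $j$. Hence $U_1^n\subset L(B\beta)$ and $U_2^n\subset R(B'\beta)$ for all large $n$. These two disks have disjoint closures.

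(b) Let $V_{0,i}$ be the piece given by Proposition \ref{prop:reduce} for $U_i$. Each pullback of $V_{0,i}$ contains $U_i^n$ for all large $n$, so its closure contains $K_{U_i}$. Fix isotopies from $U_i$ to $V_{0,i}$. By uniform continuity, there is $M$ such that each of their tracks can be cut into $M$ paths of diameter less than $w$.

Suppose $z\in K_{U_1}\cap K_{U_2}$, and let $n$ be a multiple of $p_1p_2$. Lifting the two isotopies under $f^n$ gives tracks joining $\ol{U_1^n}$ and $\ol{U_2^n}$ to $z$. By \eqref{eq:w}, their union meets at most $2M$ components of $f^{-n}(\G)$. So $\kappa_n(\g,\G)\le2M$. This is impossible, because $\kappa_n(\g,\G)$ is unbounded and, by complete stability, non-decreasing. \qed

\section{Levy arcs}
In this section we prove Theorem \ref{thm:iff} and Corollary \ref{cor:finite}.

\subsection{Necessity}
Suppose $f^p$ is rational-like on $U$. By Proposition \ref{prop:reduce}, the return branches of $U$ are trapping. If $\g_i\subset\pa U$ lay in a rotation domain, so would $C_i\g_{\tau(i)}$ and its image $\g_{\tau(i)}$. We would reach a $\tau$-periodic index with this property, contrary to Lemma \ref{lem:trap}(1). This proves (1).

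For large $n$, the domain $U^{np}$ lies in the piece $V_0$, whose closure avoids $P\sm U$. This proves (2).

Suppose $e$ is a Levy arc with ends on $\g$. The curve $\g'$ in the definition is then $C\g$, where $C$ is a power of a return branch of $U$. By homotopy lifting, for every $j$ the path $e$ has a lift $e_j$ with both ends on $C^j\g$ that is not homotopic into $C^j\g$ in $X$. It lies in $\ol{R(C^j\g)}$, and its diameter tends to zero by Lemma \ref{lem:shrink}.

By Lemma \ref{lem:trap}(3), there are curves $\beta'<\beta$ with $C^j\g<\beta'$ for all large $j$. So $e_j$ eventually lies in the annulus between $C^j\g$ and $\beta$. It is then homotopic into $C^j\g$, a contradiction. This proves (3). \qed

\subsection{Sufficiency}
Assume (1)--(3). Let $C$ be a return branch of $U$ at $\g$; it is a branch of an iterate $g$ of $f$. By Proposition \ref{prop:reduce}, it suffices to show that $C$ is trapping.

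Let $X_0$ be the component of $X$ containing $\g$. By (1), it avoids the rotation domains. Put
$$\g^n=C^n\g,\qquad L^n=\ol{L(\g^n)},\qquad P_R=P\cap R(\g).$$
We shall use only that the curves $\g^n$ accumulate at no non-isolated point of $P_R$, and that no Levy arc has its ends on $\g$. By \eqref{eq:close} and isotopy lifting, both properties depend only on the isotopy class of $\g$. So we take $\g$ to be a closed geodesic of $X_0$. Lengths and distances are hyperbolic unless they are called spherical.

\medskip
\noindent{\bf Step 1: Pass to the universal cover.}

Choose a smooth isotopy $\theta_t$, supported in $X_0$, with $\theta_1(\g)=\g^1$. Let $D>0$ bound the lengths of its tracks. Let $\theta^n_t$ be its lift under $g^n$, and put $\Theta_n=\theta_1^{n-1}\circ\dots\circ\theta_1^0$. Then $\Theta_n(\g)=\g^n$.

Let $\pi:\HH\to X_0$ be the universal covering. We lift these isotopies to $\HH$, starting at the identity, and keep their names. They commute with the deck transformations.

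The components of $\pi^{-1}(\g)$ are geodesics, which we call {\bf leaves}. They cut $\HH$ into {\bf left tiles}, lying over $L(\g)$, and {\bf right tiles}, lying over $R(\g)$. Fix a left tile $O$ and a leaf $\ell_0\subset\pa O$.

Let $X_1\subset X_0$ be the component of $g^{-1}(X_0)$ containing $\g^1$. As $g:X_1\to X_0$ is a covering, there is a holomorphic map $\sigma:\HH\to\HH$ with
$$g\circ\pi\circ\sigma=\pi,\qquad\sigma(\ell_0)=\theta_1(\ell_0).$$
By the Schwarz lemma, $\sigma$ does not increase lengths.

We have $X_1\ne X_0$. Otherwise $g$ would be a local isometry of $X_0$ with $\g^n=\g$ for all $n$, contradicting Lemma \ref{lem:shrink}. For compact $Q\subset X_0$, the set $g^{-1}(Q)\cap X_1$ is compact in $X_1$. So there is $c\in(0,1)$, depending on $Q$, with
\begin{equation}\label{eq:contract}
\|\sigma'\|\le1-c\quad\text{on }\pi^{-1}(Q).
\end{equation}

Put $\varphi=\theta_1^{-1}\circ\sigma$. Uniqueness of lifts gives
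\begin{equation}\label{eq:commute}
\sigma\circ\theta^n_t=\theta^{n+1}_t\circ\sigma,\qquad
\sigma\circ\Theta_n=\Theta_{n+1}\circ\varphi,\qquad
\sigma^n=\Theta_n\circ\varphi^n.
\end{equation}
If $\varphi(z)$ lies on a leaf, then so does $z$. In that case $\varphi$ maps the leaf through $z$ onto the leaf through $\varphi(z)$, preserving the two sides locally. So $\varphi$ maps each tile into a tile. Also $\varphi(\ell_0)=\ell_0$ and $\varphi(O)\subset O$.

\medskip
\noindent{\bf Step 2: Use the absence of Levy arcs.}

Let
$$S=\bigcup_{n\ge0}\ \bigcup_{0\le t\le1}\sigma^n\big(\theta_t(\ol O)\big),\qquad Z=\ol{\pi(S)}\cap P_R.$$
Then $\sigma(S)\subset S$. By \eqref{eq:commute}, $\pi(S)\subset\bigcup_{n,t}\theta^n_t(L^n)$. By Lemma \ref{lem:shrink}, the curves $\g^n$ therefore accumulate at each point $q\in Z$. So these points are isolated in $P$, and $Z$ is finite.

Moreover $Z$ lies in the Julia set. Otherwise equicontinuity at $q$ would make the points $g^n(q)\in P$ accumulate on $g^n(\g^n)=\g$.

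Choose small open disks $\Delta_q$ around the points $q\in Z$. We require their closures to be disjoint from each other, from $\g$ and from the support of $\theta_t$. We also require that any component of $g^{-1}(\Delta_{q'})$ meeting $\Delta_q$ contains $q$ and lies, with $\Delta_q$, in a disk whose only marked point is $q$.

A {\bf cell} is a left tile or a component of some $\pi^{-1}(\Delta_q\sm\{q\})$. The cells are open, disjoint and locally finite. A {\bf chain} is a sequence of cells $T_0,T_1,\dots$ with $\varphi(T_j)\cap T_{j+1}\ne\emptyset$.

\begin{lem}\label{lem:chain}
For each $M$ there is an integer $N(M)$ such that, in any chain, at most $N(M)$ indices $j$ satisfy $T_j\ne O$ and $\operatorname{dist}(O,T_j)\le M$.
\end{lem}

\begin{proof}
Let $\nu_j$ be the number of leaves separating $T_j$ from $O$. Take a geodesic segment from $O$ to a point of $T_j\cap\varphi^{-1}(T_{j+1})$. It meets the leaves at exactly $\nu_j$ points. Its image under $\varphi$ can meet leaves only at the images of these points, and it must cross the $\nu_{j+1}$ leaves separating $T_{j+1}$ from $O$. Thus $\nu_{j+1}\le\nu_j$. If equality holds, $\varphi$ maps the separating leaves to the separating leaves, in order.

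The stabilizer of $O$ in the deck group acts cocompactly on $\pa O$. So the cells within distance $M$ of $O$ fall into finitely many orbits under it. Let $N(M)$ be their number.

If the lemma fails, then $T_{j+m}=\omega T_j\ne O$ for some $j$, some $m\ge1$ and some $\omega$ in this stabilizer. Hence $\nu_j=\dots=\nu_{j+m}\ge1$. We claim that there are distinct leaves $\ell,\ell'$ on the boundary of one right tile with
\begin{equation}\label{eq:pair}
\varphi^m(\ell)=\omega\ell,\qquad\varphi^m(\ell')=\omega\ell'.
\end{equation}
Let $\ell$ be the first leaf separating $T_j$ from $O$. If $\nu_j\ge2$, let $\ell'$ be the second.

If $\nu_j=1$, the cells $T_j,\dots,T_{j+m}$ lie in right tiles, hence over disks $\Delta_{q_i}$. They are fixed by $\theta_1$, so $\sigma(T_i)$ meets $T_{i+1}$ and $g(q_{i+1})=q_i$. Since $q_{j+m}=q_j$, these points are periodic. They lie in the Julia set, so they are not critical.

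Let $\zeta_i$ be the parabolic deck transformation of $T_i$ given by one positive turn around $q_i$. By the choice of the disks, $\sigma\zeta_i=\zeta_{i+1}\sigma$ on $T_i$, and hence on $\HH$. Therefore $\varphi^m\zeta_j=\omega\zeta_j\omega^{-1}\varphi^m$, and \eqref{eq:pair} holds with $\ell'=\zeta_j\ell$. This proves the claim.

Let $\tilde e$ be a geodesic segment from $\ell$ to $\ell'$, and put $e=\pi(\tilde e)$. The path $e$ lies in $R(\g)$ apart from its ends, and is not homotopic into $\g$. By \eqref{eq:commute}, $\pi\sigma^m(\tilde e)=\Theta_m\pi\varphi^m(\tilde e)$ is a lift of $e$ under $g^m$ with ends on $\g^m$. By \eqref{eq:pair}, $\pi\varphi^m(\tilde e)$ is homotopic to $e$ through paths with ends on $\g$. So $e$ is a Levy arc, a contradiction.
\end{proof}

\noindent{\bf Step 3: Bound the drift of the curves $\g^n$.}

The difficulty is that $\sigma$ need not contract uniformly near $P$. We show that a long path which is barely contracted would produce a chain forbidden by Lemma \ref{lem:chain}.

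\begin{lem}\label{lem:bounded}
There is $r$ such that, for every $n$ and every leaf $\ell$, the set $\Theta_n(\ell)$ lies within distance $r$ of the left tile adjacent to $\ell$.
\end{lem}

\begin{proof}
Since $\Theta_n(\ell_0)=\sigma^n(\ell_0)$, by equivariance it suffices to bound $\operatorname{dist}(O,\sigma^nz)$ uniformly for $z\in\ell_0$.

Let $Q_0$ be the union of $\g$, the support of $\theta_t$, and
$$\Big(\ol{\pi(S)}\cap\ol{R(\g)}\Big)\sm\bigcup_{q\in Z}\Delta_q.$$
It is compact in $X_0$. A point of $S$ that is not over $Q_0$ lies in a cell and is fixed by $\theta_1$. Let $Q$ be the closed $1$-neighborhood of $Q_0$, and take $c$ from \eqref{eq:contract}.

\smallskip
\emph{The paths.} We define paths $p_n\subset S$ from $\ol O$ to $\sigma^nz$. Let $p_0$ be constant. If $p_n$ starts at $u\in\ol O$, then $\sigma(p_n)$ starts at $\theta_1(\varphi u)$, and $\varphi u\in\ol O$. Precede $\sigma(p_n)$ by the track $\theta_t(\varphi u)$, and delete everything before the last point in $\ol O$. The result is $p_{n+1}$.

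Let $\lambda_n$ be the length of $p_n$, and let $\mu_n$ be the length of its part over $Q$. By \eqref{eq:contract},
$$d_n:=\lambda_n+D-\lambda_{n+1}\ge c\mu_n\ge0.$$
The {\bf position} of a point on $p_n$ is its arclength parameter. Consider a point at position $t>d_n$. The part of $p_n$ beyond it has an image of length at most $\lambda_n-t<\lambda_{n+1}$. So the image of the point lies on $p_{n+1}$, at a position $t'$ with
\begin{equation}\label{eq:position}
t+D-d_n\le t'\le t+D.
\end{equation}

\smallskip
\emph{The scales.} Fix an integer $k>8D/c$. Put $a_0=1$ and, for $1\le i\le k$,
$$J_i=2N(a_{i-1})+2,\qquad a_i=a_{i-1}+20DJ_i/c.$$
Let $\Lambda=J_1\cdots J_k$. We claim that for all $n$,
\begin{equation}\label{eq:claim}
\lambda_{n+\Lambda}\le\max\{\lambda_n,\ a_k+D\Lambda\}.
\end{equation}
Since $\lambda_0=0$ and $\lambda_{n+1}\le\lambda_n+D$, this gives the lemma with $r=a_k+2D\Lambda$.

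Suppose \eqref{eq:claim} fails. Then $\lambda_j>a_k$ for $n\le j\le n+\Lambda$. On the time interval $n\le j<n+\Lambda$, the average of $d_j$ is less than $D$, so the average of $\mu_j$ is less than $D/c$.

Let $\mu_{j,i}$ be the length over $Q$ of the part of $p_j$ with positions in $[a_{i-1},a_i]$. For some $i$, the average of $\mu_{j,i}$ is less than $1/8$. Put $J=J_i$ and $E=4DJ$, and cut the time interval into blocks of length $J$. At most a quarter of the blocks have $\sum d_j>E$, and at most a quarter have $\sum\mu_{j,i}\ge J/2$. So some block $m\le j<m+J$ satisfies
\begin{equation}\label{eq:block}
\sum d_j\le E,\qquad\sum\mu_j\le E/c,\qquad\sum\mu_{j,i}<J/2.
\end{equation}

\smallskip
\emph{The chain.} Let $I$ be the subpath of $p_m$ that starts at position $a_{i-1}+E$ and has length $3E/c$. By \eqref{eq:position} and \eqref{eq:block}, for $0\le j\le J$ the path $\sigma^j(I)$ is a subpath of $p_{m+j}$ with positions in $[a_{i-1},a_i]$. Moreover $\sigma^J(I)$ has length at least $3E/c-E>E/c$.

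The points of $I$ whose $j$-th image lies over $Q$ contribute at most $\mu_{m+j}$ to the length of $\sigma^J(I)$. By \eqref{eq:block}, there is thus a point $y\in I$ such that no $\sigma^jy$, $0\le j<J$, lies over $Q$. These points are fixed by $\theta_1$, so they equal $\varphi^jy$. They lie in cells $T_j$, which form a chain. Their positions are positive, so $T_j\ne O$.

By \eqref{eq:block}, more than $J/2$ of these indices satisfy $\mu_{m+j,i}<1$. For such an index, consider the part of $p_{m+j}$ with positions in $[a_{i-1},a_i]$. It contains $\sigma^jy$, and it cannot reach $\pi^{-1}(Q_0)$, since that would take length at least $1$ over $Q$. So it lies in $T_j$, and $\operatorname{dist}(O,T_j)\le a_{i-1}$. As $J/2>N(a_{i-1})$, this contradicts Lemma \ref{lem:chain}.
\end{proof}

\noindent{\bf Step 4: Exclude short essential paths.}

Let $Q_r\subset X_0$ be the closed $r$-neighborhood of $\g$. It is compact, and $\g^n\subset L(\g)\cup Q_r$ by Lemma \ref{lem:bounded}. So the disks $L^n$ stay at a definite spherical distance from $P_R$.

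Call a path in $X$ with ends on $\g^n$ {\bf $n$-essential} if it is not homotopic in $X$ into $L^n$, relative to its ends. Equivalently, a lift to $\HH$ joins $\Theta_n(\pa T)$ to $\Theta_n(\pa T')$ for distinct left tiles $T,T'$.

The ends of this lift lie within distance $r$ of $T$ and $T'$ respectively. Take a leaf separating $T$ from $T'$. The lift either meets this leaf or has an end within distance $r$ of it. Hence every $n$-essential path meets $Q_r$.

Choose $\ep_0>0$ smaller than the spherical distances from all the $L^n$ to $P_R$. Choose it also so that any path in $\cbar$ of spherical length less than $\ep_0$ that meets $Q_r$ lies in $X_0$ and has hyperbolic length at most $1$.

\begin{lem}\label{lem:short}
There is $\ep\in(0,\ep_0]$ such that, for all large $n$, every piecewise analytic $n$-essential path has spherical length at least $\ep$.
\end{lem}

\begin{proof}
Let $J=N(2r+1)$. Choose $\ep$ so that, whenever $s$ has spherical length less than $\ep$, the paths $s_j=g^j(s)$, $0\le j\le J$, have spherical length less than $\ep_0$. Suppose such a path $s$ is $n$-essential, with $n\ge J$.

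We show by induction that $s_j$ lies in $X_0$ and is $(n-j)$-essential. Assume this for $s_{j-1}$. The path $s_j$ has its ends on $\g^{n-j}$, so it avoids $P_R$. Its finitely many excursions outside $L^{n-j}$ therefore lie in $X$.

If none of them were $(n-j)$-essential, lifting homotopies would deform $s_{j-1}$, within $X$, into $g^{-1}(L^{n-j})$. The component of this set containing $\g^{n-j+1}$ lies in $L^{n-j+1}$, so this is impossible. Thus $s_j$ meets $Q_r$ and lies in $X_0$. The same lifting argument now shows that $s_j$ itself is $(n-j)$-essential.

So every $s_j$ has hyperbolic length at most $1$. The two left tiles attached to a lift of $s_j$ are therefore distinct and at distance at most $2r+1$.

Since $\g^n=\pi\sigma^J\Theta_{n-J}(\ell_0)$, we can lift $s_J$ to a path $\Theta_{n-J}(u)$, with $u$ starting on $\ell_0$, whose image under $\sigma^J$ is a lift of $s$. By \eqref{eq:commute}, $\Theta_{n-J+i}(\varphi^iu)$ is a lift of $s_{J-i}$ for $0\le i\le J$. The path $\varphi^iu$ starts on $\ell_0$ and ends on the boundary of a left tile $T_i\ne O$ with $\operatorname{dist}(O,T_i)\le2r+1$. These $J+1$ tiles form a chain, contradicting Lemma \ref{lem:chain}.
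\end{proof}

\noindent{\bf Step 5: Construct the trapping curve.}

In this step the metric is spherical. Put $\eta=\ep/6$, and let $F_n$ be the closed $\eta$-neighborhood of $L^n$. It is connected and avoids $P_R$. We claim that for large $n$ the set $P_R$ lies in one component of $\cbar\sm F_n$.

Otherwise the open $2\eta$-neighborhood of $L^n$ contains a polygonal Jordan curve separating two points of $P_R$. Cut it into arcs of length less than $\eta$, and join the cut points to $L^n$ by segments of length less than $2\eta$. In $\cbar\sm P_R$, the curve is then homotopic to a concatenation of paths of length less than $5\eta$ with ends in $L^n$. By Lemma \ref{lem:short}, their excursions outside $L^n$ can be pushed into $L^n$ within $X$. So the curve is null-homotopic in $\cbar\sm P_R$, a contradiction.

By compactness in the Hausdorff metric, there is a large $n_0$ such that infinitely many $L^n$ lie in the $\eta/2$-neighborhood of $L^{n_0}$. The component of $\cbar\sm F_{n_0}$ containing $P_R$ is simply connected. So it contains a Jordan curve $\beta$ with $P_R\subset R(\beta)$ and $F_{n_0}\subset L(\beta)$.

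Then $\g^{n_0}<\beta$, so $\beta$ is isotopic to $\g$. By \eqref{eq:close}, $\ol{L(C^n\beta)}\subset F_{n_0}$ for some $n\ge1$. Hence $C^n\beta<\beta$, and $C$ is trapping. This completes the proof of Theorem \ref{thm:iff}. \qed

\subsection{Proof of Corollary \ref{cor:finite}}
An essential curve in a rotation domain has infinitely many marked points on each side. So conditions (1) and (2) hold whenever $P\sm U$ is finite.

Suppose $P$ is finite and the restriction $f^p:V'\to V$ has degree $\deg f^p$. Then $f^p$ maps $\cbar\sm V$ into itself. By Montel's theorem, the interior of each hole of $V$ lies in a Fatou component. Some hole contains two marked points, and these have finite orbits. But a Fatou component of a PCF map contains only one point with finite orbit. \qed

\section{Coiled Fatou domains and examples}
\subsection{Coiled Fatou domains}
For PCF maps, \cite[Theorem 1.5]{CYY} shows that a coiled Fatou domain is a Jordan domain. This conclusion also holds in general.

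\begin{cor}
Let $f$ be any rational map with a superattracting fixed point $a$, and let $\alpha$ be an essential curve relative to $P_f$. Suppose that one component of $f^{-1}(\alpha)$ is isotopic to $\alpha$, and that another bounds a disk meeting $P_f$ exactly in $a$. Then the immediate basin of $a$ is a quasidisk.
\end{cor}

\begin{proof}
Let $P$ be the union of $P_f$ and a very small closed B\"ottcher disk around $a$. Let $U$ be a slightly larger B\"ottcher disk, and put $\g=\pa U$. Relative to $P$, the domain $U$ is a piece of period one and $\G=\{\alpha,\g\}$ is a multicurve. Its graph has a loop at $\alpha$, an edge from $\alpha$ to $\g$, and a loop at $\g$. So $\kappa_n(\g,\G)\ge n+1$.

Theorem \ref{thm:piece} gives a rational-like map $f:V'\to V$ on $U$. The Jordan domain $\wh V$ meets $P_f$ only in $a$. Hence $f:\wh{V'}\to\wh V$ is polynomial-like, and the fixed point $a$ is its only critical point. By the straightening theorem \cite{DH85}, it is quasiconformally conjugate to some $z^d$ near its filled Julia set. So this set is a closed quasidisk whose boundary lies in the Julia set of $f$ and whose interior is attracted to $a$.
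\end{proof}

\subsection{Examples}\label{sec:examples}
The first example shows that coiling is not necessary for renormalization. The others show that no condition of Theorem \ref{thm:iff} can be omitted.

\medskip
\noindent{\bf Example 1.} For a polynomial $f$, the components of $f^{-n}(\alpha)$ bound disjoint disks in $\mathbb C$. As $\infty\in P$, no two essential ones are isotopic. So $\kappa_n(\g,\G)\le\#\G$, and there are no coiling curves.

Now let $f$ be the airplane polynomial tuned by $z^2-1$, with $P=P_f$. Its three small filled Julia sets are disjoint. A thin Jordan neighborhood of one of them is a piece of period three, on which $f^3$ is rational-like.

\medskip
\noindent{\bf Example 2.} Let $f$ have a fixed Siegel disk. Add a small closed invariant subdisk to $P_f$ to obtain $P$, and let $U$ be a larger invariant subdisk with $\pa U\subset X$. Then $U^n=U$, and the component of $X$ containing $\pa U$ is an annulus. So (2) and (3) hold. But $f$ has degree one on $U$.

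\medskip
\noindent{\bf Example 3.} Let $f(z)=z^2$, $P=\{|z|\le1/4\}\cup\{|z|\ge1\}\cup\{\infty\}$ and $U=\{|z|<1/2\}$. Since $X$ is an annulus, there is no Levy arc, and (1) and (3) hold. The domains $U^n$ exhaust the unit disk, so (2) fails and $f$ is not rational-like on $U$.

\medskip
\noindent{\bf Example 4.} Let $f$ be a PCF mating with an essential equator, let $P=P_f$, and let $U$ be one side of the equator. Then (1) and (2) hold. The degree of $f$ on $U^1$ is $\deg f$. By Corollary \ref{cor:finite}, $f$ is not rational-like on $U$, and $U$ has a Levy arc.

\begin{thebibliography}{99}
\bibitem{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of branched coverings IV/V. Expanding maps}, Trans. Amer. Math. Soc. 370 (2018), 7679--7714.
\bibitem{CGZ} G. Cui, Y. Gao and J. Zeng, \emph{Invariant graphs in Julia sets and decompositions of rational maps}, arXiv:2408.12371.
\bibitem{CPT} G. Cui, W. Peng and L. Tan, \emph{Renormalizations and wandering Jordan curves of rational maps}, Comm. Math. Phys. 344 (2016), 67--115.
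\bibitem{CYY} G. Cui, F. Yang and L. Yang, \emph{Decomposition of rational maps by stable multicurves}, arXiv:2309.03464.
\bibitem{DH85} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.
\bibitem{DH93} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.
\bibitem{Ep} D. B. A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.
\bibitem{Ke} B. von Ker\'ekj\'art\'o, \emph{Vorlesungen \"uber Topologie I}, Springer, 1923.
\bibitem{Le} G. Levin, \emph{Polynomial-like dynamics of analytic maps}, arXiv:2508.17308.
\bibitem{LM} M. Lyubich and Y. Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997), 17--94.
\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.
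\bibitem{Pi96} K. M. Pilgrim, \emph{Rational maps whose Fatou components are Jordan domains}, Ergodic Theory Dynam. Systems 16 (1996), 1323--1343.
\bibitem{Pi03} K. M. Pilgrim, \emph{Combinations of Complex Dynamical Systems}, Lecture Notes in Math. 1827, Springer, 2003.
\end{thebibliography}
\end{document}
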